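# Finite and Unrestricted Conjunctive Query Entailment for $\mathcal S$ and Its Extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibáñez-García, Jung, Michielini, and Murlak showed that entailment of unions of conjunctive queries in the description logic $\mathcal S$ is in coNExpTime if the query is rooted or uses at most one transitive role. They asked whether the same holds over finite models. We show that it does, and that finite countermodels can be chosen of exponential size. Over both finite and unrestricted models, we extend the bound to number restrictions on all roles, including transitive ones, and for rooted queries also to $\mathcal{SIQ}$. Adding role hierarchies or nominals makes these problems 2ExpTime-hard. We also prove that finite entailment of arbitrary unions of conjunctive queries in $\mathcal{SIQ}$ is 2ExpTime-complete.

## 1 Introduction

We study the complexity of query entailment in description logics with transitive roles. The input is a knowledge base (KB), a union of conjunctive queries (UCQ), and a tuple of individuals. *Unrestricted entailment* asks whether the tuple is an answer in all models of the KB, and *finite entailment* asks this for all finite models. The two differ already in $\mathcal S$, which is $\mathcal{ALC}$ with transitive roles: for transitive $t$, the inclusion $\top\sqsubseteq\exists t.\top$ entails $\exists x\,t(x,x)$ only over finite models.

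Building on Eiter et al. (2009) and Bienvenu et al. (2010), Ibáñez-García et al. (2026) proved the following about unrestricted entailment in $\mathcal S$.

- It is 2ExpTime-complete, and two transitive roles suffice for hardness. As they note, this lower bound also holds over finite models.
- It is coNExpTime-complete for rooted UCQs and for UCQs with at most one transitive role.

Three gaps remain. First, they leave open whether the coNExpTime bounds hold for finite entailment. The best known bound is 2ExpTime (Gogacz et al. 2018), recently extended to partially finite models (Gogacz et al. 2026). Second, their proof relies on tree models, which are lost when number restrictions ($\mathcal Q$) apply to transitive roles. For this logic, which we call $\mathcal{SQ}^+$, again only 2ExpTime is known (Gogacz et al. 2019). Third, with inverse roles ($\mathcal I$), the coNExpTime bound for rooted queries is known only for queries without transitive roles (Lutz 2008; see also Bednarczyk 2024). Finite entailment with inverses and functionality is in 2ExpTime (Gogacz et al. 2018), but we know of no such bound for $\mathcal{SIQ}$.

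We close all three gaps. Call a UCQ *tame* if every connected component of each of its disjuncts contains an answer variable or uses at most one transitive role. This covers both restrictions above, and different components may use different transitive roles.

**Theorem 1.** *The following hold for both finite and unrestricted entailment, with numbers coded in binary.*

1. *Entailment of tame UCQs in $\mathcal{SQ}^+$ is coNExpTime-complete. Moreover, if there is a finite countermodel, then there is one of exponential size.*
2. *Entailment of rooted UCQs in $\mathcal{SIQ}$ is coNExpTime-complete.*
3. *Entailment of arbitrary UCQs in $\mathcal{SIQ}$ is 2ExpTime-complete.*

In item 3, only the upper bound for finite entailment is new. Together with Section 3 and the results cited above, the theorem gives the following table, valid under both semantics. Here $\mathcal H$ denotes role hierarchies and $\mathcal O$ nominals.

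| Logic | Rooted UCQs | At most one transitive role | All UCQs |
|---|---|---|---|
| $\mathcal S,\mathcal{SQ},\mathcal{SQ}^+$ | coNExpTime-complete | coNExpTime-complete | 2ExpTime-complete |
| $\mathcal{SI},\mathcal{SIQ}$ | coNExpTime-complete | 2ExpTime-complete | 2ExpTime-complete |
| containing $\mathcal{SH}$ or $\mathcal{SO}$ | 2ExpTime-hard | 2ExpTime-hard | 2ExpTime-hard |

The coNExpTime upper bounds are obtained in three steps.

**Step 1.** For one transitive role, extract from any model an exponential-size *sketch* of a model that satisfies no new small queries.

**Step 2.** Assemble exponentially many sketches into a *mosaic* that describes a countermodel, or the part of it that the query can reach.

**Step 3.** Turn the mosaic into a countermodel, which is finite if the original one was.

Tiles, mosaics, and the case distinction in Step 1 are adapted from Ibáñez-García et al. (2026). Unlike them, we do not assume tree-shaped models or acyclic queries in Step 1, and we do not rewrite queries into pseudo-tree form. Other borrowed ideas are credited where they are used.

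After the preliminaries in Section 2, we prove the lower bounds in Section 3. Section 4 carries out Step 1 and Section 5 introduces mosaics. Sections 6 and 7 give the upper bounds without and with inverse roles. Section 8 concludes.

## 2 Preliminaries

**TBoxes, ABoxes, and Knowledge Bases.** Role names are either *transitive* or *non-transitive*. A *role* is a role name $r$ or its inverse $r^-$, and it is transitive if $r$ is. The logic $\mathcal{SQ}^+$ extends $\mathcal S$ with qualified number restrictions on all role names. The logic $\mathcal{SIQ}$ extends $\mathcal S$ with inverse roles and with qualified number restrictions on non-transitive roles.

A KB $\mathcal K=\langle\mathcal T,\mathcal A\rangle$ consists of a TBox and a non-empty ABox of assertions $A(a)$ and $r(a,b)$. By introducing concept names, we assume that every concept inclusion (CI) has one of the forms
$$\textstyle\bigsqcap_i A_i\sqsubseteq\bigsqcup_j B_j,\qquad A\sqsubseteq{\geq}n\,R.B\quad(n\ge1),\qquad A\sqsubseteq{\leq}n\,R.B\quad(n\ge 0).$$
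The last two are the *at-least* and *at-most* CIs for $R$. In $\mathcal{SIQ}$, transitive roles occur only with ${\geq}1$ and ${\leq}0$.

**Interpretations.** The semantics is the usual one, with the standard name assumption. Models interpret transitive roles as transitive relations. For an arbitrary interpretation $\mathcal I$, we obtain $\mathcal I^+$ by closing these roles transitively. We consider only names that occur in the input, and assume that at least one role name is transitive. The *type* of an element is the set of concept names it satisfies. Connectedness always ignores edge directions.

**Conjunctive Queries.** A conjunctive query (CQ) is a finite set of atoms $A(x)$ and $r(x,y)$ with a tuple of answer variables. It is *Boolean* if the tuple is empty, *unary* if the tuple has length one, and *rooted* if the query is connected and not Boolean. A UCQ is a finite set of CQs with the same answer variables, and it is rooted if all of them are. Matches are defined as usual. A CQ fails at a tuple iff one of its connected components fails at the corresponding subtuple.

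**Query Entailment.** A *countermodel* for $\mathcal K$, $Q$, and a tuple $\bar a$ of individuals is a model of $\mathcal K$ in which $Q(\bar a)$ fails. Unrestricted entailment holds if there is no countermodel, and finite entailment holds if there is no finite one.

Throughout, $N$ is the input size and *exponential* means $2^{\mathrm{poly}(N)}$. We let $m=3N$, we let $b$ be two plus the sum of all numbers in $\mathcal T$, and we let $\ell$ be the number of at-least CIs. Thus $b$ is at most exponential and $\ell\le\min(b,N)$.

The *profile* of an element is the set of connected unary CQs with at most $m$ variables that hold at it, up to renaming. There are doubly exponentially many profiles, and the profile determines the type.

## 3 Lower Bounds

We need lower bounds that hold under both semantics. For unrestricted entailment, the next theorem is known or follows easily from known results. As in Eiter et al. (2009), the hardness in item 1 comes from an ABox that is not a tree.

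**Theorem 2.** *Both finite and unrestricted entailment are*

1. *coNExpTime-hard in $\mathcal S$, for rooted CQs and for Boolean CQs, even if the input uses a single role name;*
2. *2ExpTime-hard for UCQs without transitive roles in $\mathcal{SI}$, $\mathcal{SO}$, and $\mathcal{SH}$, and for rooted UCQs in $\mathcal{SO}$ and $\mathcal{SH}$.*

*Proof.* (1) It is NExpTime-complete to decide whether a graph on $\{0,1\}^n$, given by a circuit, is 3-colourable (Papadimitriou and Yannakakis 1986). We reduce this problem to non-entailment, using one transitive role $t$.

Below an individual $a$, the TBox generates the standard binary tree of depth $n$, with bits passed down by $\forall t$. Each leaf is an *$a$-record*: it stores a vertex and picks exactly one colour. Below an individual $a'$, the TBox generates a tree with one leaf for each pair of vertices. Such a leaf evaluates the circuit and picks colours for both vertices, different ones if they are adjacent. It has two $t$-successors, the *$a'$-records*, which store the two vertices with their colours. Every $a$-record has a $t$-successor in $Y$, and every $a'$-record has one in $Z$.

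An $a$-record and an $a'$-record *clash* if they store the same vertex with different colours. This is a conjunction of $2n+3$ clauses, each with one literal about either record. For each bit, two clauses express equality. For each colour, one clause says that some record lacks it. The TBox puts a fresh name $E_i$ on the $a$-records, and $F_i$ on the $a'$-records, that satisfy their literal of clause $i$. For each $i$, the ABox contains
$$E_i(e_i),\ F_i(f_i),\ t(e_i,a),\ t(f_i,a'),\ t(g_i,e_i),\ t(g_i,a'),\ t(g_i',f_i),\ t(g_i',a).$$
The Boolean query consists of $Y(y)$, $Z(z)$, and, for each $i$,
$$t(u_i,y_i),\ E_i(y_i),\ t(y_i,y),\qquad t(u_i,z_i),\ F_i(z_i),\ t(z_i,z).$$

In any model, two clashing records yield a match. Send $y$ and $z$ to their successors in $Y$ and $Z$. If the $a$-record satisfies $E_i$, send $(u_i,y_i,z_i)$ to $g'_i$, that record, and $f_i$. Otherwise send them to $g_i$, $e_i$, and the $a'$-record. Hence a countermodel has no clash, and its records define a proper colouring.

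Conversely, given a proper colouring, take the transitive closure of the ABox with the two finite trees, using $E_i,F_i,Y,Z$ only where required. In a match, $y$ and $z$ select two records. Then $y_i$ goes to the first record or to $e_i$, and $z_i$ goes to the second record or to $f_i$. As $e_i$ and $f_i$ have no common predecessor, every clause holds. So the records clash, which is impossible.

For a rooted query, add the atom $t(x,y)$, with answer variable $x$ mapped to $a$.

(2) UCQ entailment is 2ExpTime-hard in $\mathcal{ALCI}$ (Lutz 2008) and in $\mathcal{ALCO}$ (Ngo et al. 2016). In both logics it coincides with finite entailment (Gogacz et al. 2018, Corollary 1). To make an $\mathcal{ALCO}$ instance rooted, add $\top\sqsubseteq\exists r.\{o\}$ for a fresh role $r$ and an individual $o$. Then add $r(y,x)$ for every variable $y$, with a new answer variable $x$ mapped to $o$.

For $\mathcal{SH}$, start from the hard instances of Ibáñez-García et al. (2026, Theorem 1), which have ABox $\{A(a)\}$ and are also hard over finite models. Replacing each transitive role in the query by a fresh non-transitive super-role preserves entailment. For rooted queries, add instead a fresh transitive super-role $u$ of all roles, the assertion $u(a,a)$, and atoms $u(x,y)$ for all variables $y$, with $x$ mapped to $a$. An old countermodel becomes a new one if $u$ is interpreted as the total relation. A new countermodel, restricted to the $u$-successors of $a$, is an old one. ∎

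## 4 Arbitrary Queries, Single Transitive Role

A transitive role can force infinite chains that cannot be closed into cycles without creating matches. We describe such chains by cliques that are marked as virtual.

**Definition 3.** Let $T$ be a transitive role. A *$T$-sketch* is a finite interpretation $\mathcal J$ that has only $T$-edges, in which $T$ is transitive and some cliques are declared *virtual*. A clique is a maximal non-empty set $C$ with $C\times C\subseteq T^{\mathcal J}$. Elements of virtual cliques are virtual, and all others are *real*.

For $L\le\omega$, the *expansion* $\mathcal J[L]$ replaces each virtual $v$ by copies $(v,i)$, $i<L$, of the same type. A real element is its own only copy. Copies of $x$ and $y$ are joined by a $T$-edge iff $x$ and $y$ are, with one exception: within a virtual clique, $(x,i)$ has an edge to $(y,j)$ iff $i<j$.

Expansions are transitive, and they have two further immediate properties.

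- **(E1)** Any $m$ elements of $\mathcal J[\omega]$ embed into $\mathcal J[m]$ by renumbering indices.
- **(E2)** In $\mathcal J[\omega]$, a copy of $x$ has infinitely many $T$-successors in $B$ if $x$ has a virtual one in $\mathcal J$. Otherwise it has as many as $x$ has in $\mathcal J$.

A *labelling* in an interpretation $\mathcal I$ assigns to each element $x$ of $\mathcal J$ an element $\lambda(x)$ of $\mathcal I$ of the same type. A labelled sketch is *faithful* if some homomorphism $g\colon\mathcal J[m]\to\mathcal I$ sends each real $x$ to $\lambda(x)$, and each copy of a virtual $x$ to an element with the profile of $\lambda(x)$.

**Theorem 4.** *Let $\mathcal I$ be a model of $\mathcal T$, let $T$ be a transitive role, and let $X\subseteq\Delta^{\mathcal I}$ be finite. There is a labelled $T$-sketch $\mathcal J$ such that:*

1. *its real elements are elements of $\mathcal I$, include $X$, are labelled by themselves, and have the same $T$-edges in $\mathcal J$ as in $\mathcal I$;*
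2. *$\mathcal J$ is faithful and has at most $|X|\,(1+(3b)^\ell)$ elements;*
3. *$\mathcal J[\omega]$ satisfies all at-least and at-most CIs for $T$;*
4. *if $\mathcal I$ is finite, then $\mathcal J$ has no virtual elements.*

The proof selects witnesses as late as possible, as in selective filtration (Fine 1985). Kazakov and Pratt-Hartmann (2009) obtain exponential models for counting over a transitive relation, but their construction adds edges and so may create matches. Finite descriptions of infinite transitive models, without counting, also appear in Gogacz et al. (2026).

*Proof.* Write $d\to e$ for $(d,e)\in T^{\mathcal I}$. Let $A_i\sqsubseteq{\geq}n_i\,T.B_i$ be the at-least CIs for $T$, and put
$$\sigma(d)=\{i: d\text{ has at least }n_i\text{ $T$-successors in }B_i\},\qquad Z(d)=\{e: d\to e,\ \sigma(e)=\sigma(d)\}.$$
By transitivity, $d\to e$ implies $\sigma(e)\subseteq\sigma(d)$, and $e\in Z(d)$ implies $Z(e)\subseteq Z(d)$. Call $e$ *terminal* if $f\to e$ for all $f\in Z(e)$.

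We start from $X$ and *process* each of its elements. Processing $d$ adds elements that provide $n_i$ successors in $B_i$ for every $i\in\sigma(d)$. There are two cases.

**Case 1: some $e\in\{d\}\cup Z(d)$ is terminal.** Choose a set $W$ of at most $b$ successors of $e$ that contains $n_i$ elements of $B_i$ for each $i\in\sigma(d)$. Add $W$ as real elements. They are all successors of $d$. If $w\in W$ has $\sigma(w)=\sigma(d)$, then $w\to e$, so $W$ provides the witnesses for $w$ too. The other elements of $W$ have strictly smaller $\sigma$, and we process them recursively.

**Case 2: no element of $\{d\}\cup Z(d)$ is terminal.** Then $Z(d)\neq\emptyset$. Choose $e\in Z(d)$ such that the set $\Pi$ of profiles occurring in $Z(e)$ is minimal under inclusion. For every $f\in Z(e)$, exactly the profiles in $\Pi$ occur in $Z(f)$.

For every $f\in Z(e)$ and $\pi\in\Pi$, there is $f'\in Z(f)$ with profile $\pi$ and $f'\not\to f$. Indeed, since $f$ is not terminal, there is $f''\in Z(f)$ with $f''\not\to f$, and we can take $f'$ in $Z(f'')$. Repeating this step produces arbitrarily long chains of pairwise distinct elements. In particular, this case does not arise if $\mathcal I$ is finite.

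For each $i\in\sigma(d)$ such that $B_i$ meets $Z(e)$, choose a profile in $\Pi$ that contains $B_i(x)$. Let $\Pi_0$ be the set of chosen profiles, and let $L=m+b$. Build a chain in $Z(e)$ as above, consisting of $L$ *rounds*, each of which visits every profile in $\Pi_0$ once. Let $e'$ be its last element, or $e'=e$ if $\Pi_0=\emptyset$.

For each remaining $i\in\sigma(d)$, choose $n_i$ successors of $e'$ in $B_i$, and let $W$ collect them. They lie outside $Z(e)$, so they have strictly smaller $\sigma$. Add $W$ as real elements and process them recursively. Also add a fresh virtual clique $V=\{v_\pi:\pi\in\Pi_0\}$, where $v_\pi$ is labelled by a chain element with profile $\pi$. Add edges from $d$ to all of $V$ and from all of $V$ to all of $W$.

Finally, add all $T$-edges of $\mathcal I$ between real elements and take the transitive closure. This defines $\mathcal J$. Set $\sigma(v)=\sigma(\lambda(v))$ for virtual $v$. No edge increases $\sigma$, and edges leaving a set $V$ decrease it strictly. Hence each non-empty $V$ is a clique of $\mathcal J$.

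*Size.* Processing an element with $|\sigma(d)|\le j$ adds at most $s(j)$ elements, where $s(0)=0$ and $s(j)\le 2b+b\,s(j-1)$. Thus $s(j)\le(3b)^j$.

*Faithfulness.* Define $g$ on $\mathcal J[L]$ as the identity on real elements, and send $(v_\pi,j)$ to the element with profile $\pi$ in round $j$ of the corresponding chain. Edges within an expanded clique follow the order of the chain, so they are preserved. Every other edge is a composition of edges of $\mathcal I$ between real elements, edges from some $d$ to $V$, and edges from some $V$ to $W$. In $\mathcal I$, every element of the chain is a successor of $d$ and a predecessor of all of $W$. So $g$ is a homomorphism by transitivity. This also gives item 1.

*Counting.* If $x$ satisfies $A_i$, then $i\in\sigma(x)$. By construction and (E2), every copy of $x$ has at least $n_i$ successors in $B_i$. Now consider a CI $A\sqsubseteq{\leq}n\,T.B$ and an element $x$ in $A$. Suppose $x$ had a virtual successor $v$ in $B$. Then the first copy of $x$ would have at least $L-1>n$ successors among the copies of $v$. Their images under $g$ are distinct, so $\mathcal I$ would violate the CI. Hence all successors of $x$ in $B$ are real. Since $g$ is injective on real elements, there are at most $n$ of them. ∎

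## 5 Mosaics

To handle many roles, we glue interpretations with one role each along single elements.

**Definition 5.** For a non-transitive role $R$, an *$R$-tile* consists of a root with $R$-edges to finitely many other elements, called *leaves*. For a transitive role $T$, a *$T$-tile* is a $T$-sketch with a real root that has no $T$-predecessor.

A *core* is an interpretation on the individuals of $\mathcal A$ that satisfies $\mathcal A$ and interprets transitive roles transitively. For each transitive role name $t$, it may be extended by a *core sketch* $\mathcal J_t$. This is a $t$-sketch that contains the individuals as real elements, with the same types and $t$-edges, and whose other elements are fresh.

A *mosaic* $\mathfrak M$ consists of a core, finitely many disjoint tiles, and a function $\mathrm{next}$. The elements of the core and the non-root elements of tiles are called *letters*. For each letter $x$, the set $\mathrm{next}(x)$ consists of tiles whose roots have the type of $x$. We require:

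- **(M)** For each transitive role $T$, the set $\mathrm{next}(x)$ contains at most one $T$-tile. It contains none if $x$ belongs to a $T$-tile or to a core sketch $\mathcal J_T$.

The *unfolding* $\mathcal U$ of $\mathfrak M$ is built from the $\omega$-expansion of the core. At each copy $u$ of a letter $x$, attach a fresh copy of the $\omega$-expansion of every tile in $\mathrm{next}(x)$, identifying its root with $u$, and repeat. We assume that every tile is used.

The *home* of a node is the core or tile copy in which it was created. Core nodes have *depth* $0$, and nodes created by attaching a tile at depth $j$ have depth $j+1$. We write $\mathcal U_u$ for $u$ together with everything attached at or below $u$. The node $u$ separates $\mathcal U_u$ from the rest of $\mathcal U$.

**Lemma 6.** *Given a mosaic of exponential size and a connected CQ with at most $m$ variables, one can decide in exponential time whether the CQ holds in the unfolding at a given tuple of individuals.*

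*Proof.* In the image of a match, take a node of least depth and let $H$ be its home. The image lies in $H$ and at most $m$ levels below it. All copies of a letter receive the same tiles, so by (E1) we may use $m$-expansions instead of $\omega$-expansions. For each choice of $H$ this gives a finite interpretation of exponential size, in which we try all assignments. ∎

Now suppose that the core and tiles are labelled in $\mathcal I$, with $\lambda(a)=a$ for individuals. Faithfulness is defined as for sketches, with all elements outside virtual cliques counted as real. Nodes inherit the labels of their letters. A node $u$ is *exact* if the roots of all tiles attached at $u$ have label $\lambda(u)$.

**Lemma 7.** *Suppose that the core and all tiles are faithful. Let $X$ be a connected set of at most $m$ exact nodes of $\mathcal U$ that contains an individual. Then $X$ maps homomorphically to $\mathcal I$, fixing the individuals.*

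*Proof.* We first show, by induction on $|Y|$, that every connected set $Y\subseteq X$ in $\mathcal U_u$ that contains $u$ maps to $\mathcal I$ with $u\mapsto\lambda(u)$. Here only the edges of $\mathcal U_u$ are considered.

Let $H$ be a tile copy attached at $u$. By (E1), faithfulness, and exactness, $Y\cap H$ has a homomorphism $g$ to $\mathcal I$ with $g(u)=\lambda(u)$ that sends each other node $v$ to an element with the profile of $\lambda(v)$. For such $v$, read $Y\cap\mathcal U_v$ as a connected unary CQ. By induction it holds at $\lambda(v)$, and hence at $g(v)$. These matches and the maps $g$ combine into the required homomorphism.

The same step, with the core in place of $H$, proves the lemma. ∎

For a model $\mathcal I$, an element $d$, and a transitive role $T$, we define a tile $\mathrm{tile}(d,T)$. Apply Theorem 4 to $\{d\}$, and add a fresh root, labelled $d$, with the same successors as $d$. This tile is faithful and of exponential size, and its $\omega$-expansion satisfies the at-least and at-most CIs for $T$.

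## 6 Upper Bounds Without Inverses

In this section $\mathcal K$ is an $\mathcal{SQ}^+$ KB and $Q$ is tame. A mosaic is *forward* if it has no tiles for inverse roles and has a core sketch for every transitive role name. By (M), all $t$-edges at a node then lie in a single expanded sketch, so the unfolding interprets transitive roles transitively.

### 6.1 Polynomially Many Subqueries

Far from the ABox, we cannot afford separate tiles for each profile. We show that polynomially many queries suffice instead. They play the role of the tree subqueries of Lutz (2008) and the subPTQs of Ibáñez-García et al. (2026).

Let $q$ be a Boolean connected component of a CQ in $Q$. A *walk* in $q$ may traverse atoms in either direction. Transitive atoms have weight $0$. Non-transitive atoms have weight $+1$ forwards and $-1$ backwards. For a variable $y$, let $S_y$ be the set of endpoints of walks from $y$ in which every prefix has non-negative weight.

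A binary atom with exactly one variable in $S_y$ must have the form $r(x,z)$, with $r$ non-transitive and $z\in S_y$. We say that it *enters* $S_y$. If some atom enters $S_y$, we define two connected unary CQs.

- The query $q_y$ is the restriction of $q$ to $S_y$, with the targets of all entering atoms identified. The resulting variable is the answer variable.
- The query $q_y^+$ is $q_y$ together with the entering atoms, whose sources are all identified. This new variable is the answer variable.

Let $\Gamma$ be the set of all these queries, so that $|\Gamma|\le 2N$. The *$\Gamma$-type* of an element consists of its type and the queries from $\Gamma$ that hold at it. There are exponentially many $\Gamma$-types, and the profile determines the $\Gamma$-type.

### 6.2 From Countermodels to Small Mosaics

**Proposition 8.** *If there is a countermodel $\mathcal I$, then there is a forward mosaic of exponential size whose unfolding is a countermodel. If $\mathcal I$ is finite, the mosaic has no virtual elements.*

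*Proof.* For non-transitive $r$, let $\mathrm{tile}(d,r)$ have a root labelled $d$ and at most $b$ leaves. The leaves are labelled by distinct $r$-successors of $d$, including enough witnesses for the at-least CIs for $r$ that apply to $d$. Fix one representative of each $\Gamma$-type in $\mathcal I$, and let $\mathrm{rep}(d)$ be the representative for $d$.

The core is $\mathcal I$ restricted to the individuals, with core sketches obtained by applying Theorem 4 to the set of individuals and renaming the other elements apart. Each letter $x$ gets one $r$-tile for every role name $r$ that (M) permits.

- For $m$ rounds, starting from the core, each new letter $x$ gets a private copy of $\mathrm{tile}(\lambda(x),r)$. If $x$ is an individual and $r$ is non-transitive, we omit leaves labelled by individuals, since the core already has these edges.
- All other letters share tiles: $x$ gets the single shared copy of $\mathrm{tile}(\mathrm{rep}(\lambda(x)),r)$.

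The mosaic has exponential size, and its core and tiles are faithful. Its unfolding $\mathcal U$ is a model of $\mathcal K$, by Theorem 4 and the choice of leaves. It remains to show that every component $q$ of a CQ in $Q$ that holds in $\mathcal U$ also holds in $\mathcal I$.

If $q$ has an answer variable, a match uses only nodes of depth less than $m$. These are exact, so Lemma 7 applies.

Otherwise, $q$ uses no transitive role except possibly one, $t$. Partition the nodes of $\mathcal U$ into *blocks*. The core block is $\mathcal J_t[\omega]$, with all edges between individuals. The other blocks are the attached copies of $t$-tiles, including their roots. Call the edges of non-transitive tiles *steps*.

Every edge whose role occurs in $q$ either lies within a block or is a step. A step leads to the root of a non-core block, and each block has at most one incoming step. So blocks and steps form a forest. The construction also gives two facts.

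- **(a)** Any $m$ nodes of a block have a homomorphism to $\mathcal I$ that sends each node $v$ to an element with the $\Gamma$-type of $\lambda(v)$.
- **(b)** For an $r$-step from $v$ to $w$, the element $\lambda(w)$ is an $r$-successor of an element with the $\Gamma$-type of $\lambda(v)$.

Let $h$ be a match of $q$ in $\mathcal U$. The blocks that it meets form a finite subtree of the forest. Suppose that $h(y)$ lies in a block $Z$ other than the top of this subtree, and let the step into $Z$ lead from $v$ to $w$.

The weight of a walk equals the change of level in the forest along its image. Thus a walk from $y$ first leaves the subtree of $Z$ exactly when its weight first becomes negative. It follows that $S_y$ is the connected component of $y$ among the variables mapped to or below $Z$. Some atom enters $S_y$, because $q$ is connected, and all such atoms are mapped to the step from $v$ to $w$.

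*Claim.* In $\mathcal I$, the query $q_y$ holds at $\lambda(w)$, and $q_y^+$ holds at $\lambda(v)$.

We argue bottom-up. Let $g$ be the homomorphism given by (a) for $h(S_y)\cap Z$. The variables of $S_y$ mapped outside $Z$ split into connected components. By the previous paragraph, each component is a set $S_{y'}$, entered through a single step from some node $v'\in Z$. By induction, $q_{y'}^+$ holds at $\lambda(v')$, and hence at $g(v')$. These matches combine with $g\circ h$ into a match of $q_y$ at $g(w)$. So $q_y$ holds at $\lambda(w)$. By (b), $q_y^+$ holds at an element with the $\Gamma$-type of $\lambda(v)$, and hence at $\lambda(v)$. This proves the claim.

The same combination, applied to the top block and all variables of $q$, gives a match of $q$ in $\mathcal I$. ∎

### 6.3 From Mosaics to Finite Countermodels

We now identify nodes that have the same recent history. The idea is related to the finite chase of Rosati (2011) and the coloured blocking in Gogacz et al. (2018).

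**Proposition 9.** *If the unfolding $\mathcal U$ of a forward mosaic with $n$ letters and no virtual elements is a countermodel, then there is a countermodel with at most $L(n+1)^L$ elements, where $L=2m+1$.*

*Proof.* The nodes of $\mathcal U$ are the words $x_0\dots x_j$ in which $x_0$ is a core letter and each later letter belongs to a tile in $\mathrm{next}$ of its predecessor. Apart from core edges, there are *down* edges from $u$ to $uy$ and *side* edges from $px$ to $py$. The presence and role of such an edge depend only on $y$, respectively on $x$ and $y$.

Let $u\sim v$ if $|u|\equiv|v|\pmod L$ and the two words have the same suffix of length $L$, where shorter words are taken whole. Core letters occur only in the first position, so a word of length at most $L$ is equivalent only to itself. Let $\mathcal F$ be the quotient of $\mathcal U$, with inherited types and edges. It has the required size.

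*$\mathcal F$ is a model.* Suppose $px\sim p'x$. Then $pxy\sim p'xy$ for down edges and $py\sim p'y$ for side edges. So equivalent nodes have the same classes of $r$-successors. Distinct successors of one node differ in their last letter or differ in length by one, so they are inequivalent. Hence the $r$-successors of $u$ correspond bijectively to those of its class. This preserves all CIs. It also preserves transitivity, because paths in $\mathcal F$ lift to $\mathcal U$.

*$\mathcal F$ has no new matches.* Let $X$ be a connected set of at most $m$ classes. We map it homomorphically to $\mathcal U$, fixing individuals.

Suppose that some class in $X$ contains a word of length at most $m+1$. Edges change length by at most one. So $X$ consists of single words of length at most $2m$, with the same edges as in $\mathcal U$, and we are done.

Otherwise, all words involved have length at least $m+2$. Their lengths modulo $L$ lie among $c,\dots,c+m-1$ for some $c$. Give height $i$ to the classes with residue $c+i$. As $L>m$, down edges within $X$ increase height by one, and side edges preserve it.

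For a class $\xi$ of height $i$, let $s(\xi)$ be the common suffix of length $i+2$ of its words. A down edge appends a letter to $s(\xi)$, and a side edge changes only its last letter. Hence all the words $s(\xi)$ begin with the same letter $z$. Choose a node $w$ of $\mathcal U$ that ends in $z$, and map $\xi$ to the word obtained from $s(\xi)$ by replacing its first letter with $w$. This word is a node of $\mathcal U$, and the map preserves types, down edges, and side edges. ∎

### 6.4 Wrapping Up

Propositions 8 and 9 turn any finite countermodel into one of exponential size, which can be guessed and checked in exponential time.

For unrestricted entailment, we guess a forward mosaic of exponential size. By (E2), we can check letter by letter that its unfolding is a model of $\mathcal K$. By Lemma 6, we can check that each CQ of $Q$ has a failing component. Proposition 8 shows that this procedure is complete. With Theorem 2, this proves Theorem 1(1).

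## 7 Upper Bounds With Inverses

In this section $\mathcal K$ is an $\mathcal{SIQ}$ KB, and cores have no core sketches.

We use the standard propagation of universal restrictions. For each CI $A\sqsubseteq{\leq}0\,T.B$ with $T$ transitive, take a fresh name $B'$ and add, in normal form,
$$B\sqsubseteq B',\qquad A\sqsubseteq{\leq}0\,T.B',\qquad \neg B'\sqsubseteq{\leq}0\,T.B'.$$
Every model extends to these CIs by reading $B'$ as $B\sqcup\exists T.B$. Afterwards, if an interpretation $\mathcal G$ satisfies $\mathcal A$ and all CIs, then $\mathcal G^+$ is a model of $\mathcal K$. We take $N$, $m$, and $b$ to refer to the extended input.

### 7.1 Short Paths, Ports, and Stars

We first show that transitive roles cannot reach far across tiles.

**Lemma 10.** *In the unfolding of a mosaic without core sketches, the endpoints of a $t$-path, for transitive $t$, are joined by a $t$-path with at most three edges.*

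*Proof.* Suppose the path enters a node $v$ by an edge of a $t$-tile. Roots of $t$-tiles have no incoming edges, so this tile is the home of $v$. By (M), no $t$-tile is attached at $v$. A $t^-$-tile attached at $v$ gives it no outgoing $t$-edges. So the path stays in the same tile from then on. Symmetrically, an edge of a $t^-$-tile is preceded only by edges of that tile.

The path therefore consists of a segment in one $t^-$-tile, a segment in the core, and a segment in one $t$-tile. Each non-empty segment can be replaced by one edge. ∎

A *subdivision* of a CQ replaces each transitive atom by a path of one, two, or three atoms with the same role. It has at most $m$ variables. By Lemma 10, a CQ holds in $\mathcal U^+$ iff one of its subdivisions holds in $\mathcal U$.

Next we count edges by linear inequalities, following Lutz et al. (2005) and Pratt-Hartmann (2009). Elements have *colours*, which are types in Section 7.2 and profiles in Section 7.3.

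An $R$-edge from an element of colour $c$ to one of colour $c'$ has two ends. Their *kinds* are $\kappa=(c,R,c')$ at the first element and $\bar\kappa=(c',R^-,c)$ at the second. The kind $\kappa$ is *free* if there is no CI $A\sqsubseteq{\leq}n\,R.B$ with $A$ in the type of $c$ and $B$ in the type of $c'$. Giving an element an additional edge end of a free kind violates no CI at that element.

A *port* is a dangling edge end of a given kind. It counts as a successor when CIs are evaluated. A *star* is a single element with at most $b$ ports that satisfies the CIs. A set $\mathfrak S$ of stars *serves* $\kappa=(c,R,c')$ if it contains a star of colour $c'$ and, unless $\bar\kappa$ is free, this star has a port of kind $\bar\kappa$. The set is *closed* if it serves the kinds of all its own ports.

For a finite interpretation $P$ with ports, the vector $\mathrm{ex}(P)$ has one coordinate for each non-transitive kind $\kappa$ such that $\bar\kappa$ is not free. This coordinate is the number of ports of kind $\kappa$ minus the number of ports of kind $\bar\kappa$. We call $\mathfrak S$ *balanced for $P$* if there are positive rational weights $w_s$ with
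$$\mathrm{ex}(P)+\sum_{s\in\mathfrak S}w_s\,\mathrm{ex}(s)\le 0 .$$

Let $\mathcal I$ be a model. For each element $d$, fix a set of at most $b$ *essential* edge ends at $d$. It consists of all ends of non-free kinds and enough witnesses for the at-least CIs. A set of ends at $d$ is *admissible* if it contains the essential ones. Let $\mathrm{star}(d)$ have one port for each essential end. The set of all these stars serves every kind that occurs in $\mathcal I$.

**Lemma 11.** *Let $\mathcal I$ be finite, and let $P$ be a finite interpretation with ports, labelled in $\mathcal I$. Suppose that the non-transitive edge ends and ports at each $u$ have the same kinds, with multiplicities, as the non-transitive ends in an admissible set at $\lambda(u)$. Then there are integers $w_d\ge1$ with*
$$\mathrm{ex}(P)+\sum_{d\in\Delta^{\mathcal I}} w_d\,\mathrm{ex}(\mathrm{star}(d))\le0.$$

*Proof.* Let $\mathrm{ex}^*(d)$ be the vector computed from all edge ends at $d$. The two ends of an edge cancel, so $\sum_d\mathrm{ex}^*(d)=0$. An admissible set omits only ends of free kinds, so its vector is at most $\mathrm{ex}^*(d)$. In particular, $\mathrm{ex}(\mathrm{star}(d))\le\mathrm{ex}^*(d)$. Since the edges of $P$ cancel too, $\mathrm{ex}(P)\le\sum_u\mathrm{ex}^*(\lambda(u))$. Now take $w_d=|\Delta^P|+1-|\lambda^{-1}(d)|$. ∎

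**Lemma 12.** *Let $\mathfrak S$ be finite, closed, and balanced for $P$, and suppose that it serves the ports of $P$. For every $n$, one can take finitely many copies, at least $n$ each, of $P$ and of every star, and add edges so that:*

- *every port becomes an end of exactly one new edge, of the same kind;*
- *every other end of a new edge has a free kind and lies at a star.*

*The new edges may include loops and parallel edges.*

*Proof.* Multiply the inequality by a large common denominator of the weights, and take the resulting numbers of copies. Pair ports of kinds $\kappa$ and $\bar\kappa$ as long as possible. If a port of kind $\kappa$ remains, then $\bar\kappa$ is free. For non-transitive $\kappa$, this follows from the inequality. For transitive $\kappa$, it holds because $\kappa$ is served and no star has a transitive port of a non-free kind. Join each remaining port to a copy of a star of the requested colour. ∎

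We remove loops, parallel edges, and short cycles by passing to a cover, as in Otto (2004). Suppose the edges of a finite structure are grouped into *pieces*. Form the bipartite multigraph that joins each piece to the element at each of its positions.

This multigraph has a finite cover of girth greater than $2m$. To obtain one, assign a generator to each of its edges, and take a finite group in which no non-empty reduced word of length at most $2m$ is trivial. Such a group exists because free groups are residually finite. An edge from $u$ to $v$ with generator $\gamma$ then lifts to edges from $(u,x)$ to $(v,x\gamma)$.

Placing a copy of each piece at each of its lifts gives a finite interpretation, which we call an *unwinding*. Every element keeps its colour and its positions in pieces. The positions of a piece are now distinct elements, and two pieces share at most one element.

### 7.2 Rooted Queries

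Here colours are types. Like Lutz (2008) and Bednarczyk (2024), we guess the part of the countermodel that the query can reach.

A *prefix* is a mosaic in which each letter occurs at only one depth, at most $m+1$, and in which letters of depth $m+1$ may have ports. Let $P$ be its unfolding. A *certificate* is a prefix together with a closed set $\mathfrak S$ of stars that serves its ports, such that:

- **(R1)** all nodes of $P$ satisfy the CIs when ports are counted, with at-least CIs for a transitive role $T$ witnessed by ports or inside $T$-tiles;
- **(R2)** $Q(\bar a)$ fails in $P^+$.

The certificate is *finitary* if the prefix has no virtual elements and $\mathfrak S$ is balanced for $P$.

**Proposition 13.** *A rooted UCQ has a countermodel iff there is a certificate of exponential size. It has a finite countermodel iff there is a finitary certificate of exponential size.*

*Proof.* Let $\mathcal I$ be a countermodel. The core is $\mathcal I$ restricted to the individuals. Consider a letter $x$ with label $d$. Its non-transitive edges in its home represent distinct edge ends at $d$. Call the other essential ends at $d$ *missing*.

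If $x$ has depth at most $m$, give it a private copy of $\mathrm{tile}(d,T)$ for each transitive $T$ that (M) permits. For each missing non-transitive end, leading to an element $e$, give it a tile with one leaf labelled $e$. If $x$ has depth $m+1$, give it a port for each missing end.

This prefix has exponential size. Each node represents the non-transitive part of an admissible set, and every edge has a kind that occurs in $\mathcal I$. With Theorem 4, this gives (R1). All nodes are exact and all tiles are faithful. By Lemmas 10 and 7, a match in $P^+$ would give a match of a subdivision in $\mathcal I$, and hence a match of $Q(\bar a)$. So (R2) holds.

Among the stars $\mathrm{star}(d)$, select one of each type, and one containing each kind of port that occurs in them. This set $\mathfrak S_0$ has exponential size and serves all kinds that occur in $\mathcal I$. It completes the certificate.

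If $\mathcal I$ is finite, the prefix has no virtual elements. By Lemma 11, the system
$$\mathrm{ex}(P)+\sum_{s\in\mathfrak S_0}\mathrm{ex}(s)+\sum_d y_d\,\mathrm{ex}(\mathrm{star}(d))\le0,\qquad y_d\ge0$$
is feasible. A basic feasible solution has no more non-zero variables than $\mathrm{ex}$ has coordinates, and there are exponentially many coordinates. Adding the corresponding stars to $\mathfrak S_0$ gives a finitary certificate.

Conversely, take a certificate. Repeatedly join each unused port, of kind $\kappa$, to a fresh copy of a star that serves it. If $\bar\kappa$ is not free, use that star's port of kind $\bar\kappa$ for this edge. For a finitary certificate, apply Lemma 12 instead. Then unwind, with the copies of $P$ and the new edges as pieces, and let one copy of $P$ carry the individuals.

In both cases we obtain an interpretation $\mathcal G$ that contains $P$ and satisfies all CIs, and $\mathcal G$ is finite in the second case. Edges outside $P$ touch $P$ only at depth $m+1$. So $\mathcal G^+$ is a model of $\mathcal K$.

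Let $u$ be a node of $P$ of depth at most $m-3$. Consider a non-transitive edge at $u$, or a $T$-path from $u$ for a transitive role $T$. As long as the path uses edges of $P$, Lemma 10 keeps it within three levels of $u$, and thus at depth at most $m$. Nodes of such depth have no other edges, so the path never leaves $P$.

Every variable of a CQ in $Q$ is at most $N-1$ atoms away from an answer variable, and $3(N-1)=m-3$. By induction on this distance, every match of $Q(\bar a)$ in $\mathcal G^+$ is a match in $P^+$. By (R2), $\mathcal G^+$ is a countermodel. ∎

A certificate can be verified in exponential time. We check (R1) letter by letter, (R2) by applying Lemma 6 to all subdivisions, and balance by linear programming. With Theorem 2, this proves Theorem 1(2).

### 7.3 Arbitrary Queries Over Finite Models

Unrestricted UCQ entailment in $\mathcal{SIQ}$ is in 2ExpTime, also with binary numbers (see, e.g., Gogacz et al. 2019). By Theorem 2, the next proposition completes the proof of Theorem 1(3).

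**Proposition 14.** *Finite UCQ entailment in $\mathcal{SIQ}$ is in 2ExpTime.*

*Proof.* We try all ways of choosing one component from each CQ of $Q$, and look for a finite model in which all chosen components fail. Let $Q^\circ$ be the set of their subdivisions.

A *colour* is now any set of connected unary CQs with at most $m$ variables such that no member, read as a Boolean CQ, belongs to $Q^\circ$. Its type consists of the names $A$ for which it contains $A(x)$. The profiles in a model of the kind we seek are colours.

For a finite coloured interpretation $H$, obtain $H^\sharp$ by attaching at each element $v$ a copy of every query in its colour, with the answer variable identified with $v$. Call $H$ *consistent* if, for each element $v$ of $H$, every connected unary CQ with at most $m$ variables that holds at $v$ in $H^\sharp$ belongs to the colour of $v$. If $H$ has a colour-preserving homomorphism to a consistent interpretation, or to one coloured by its profiles, then $H$ is consistent.

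In this proof, all ports are non-transitive, and stars need only satisfy the CIs that do not mention transitive roles. We admit only ports whose kind describes a consistent single edge, and only stars whose single element is consistent.

A *witness* consists of a coloured core $P$, with at most $b$ ports per individual, and a set $\mathfrak S$ of stars, such that the following hold.

- **(W1)** $P$ is consistent. With its ports, it satisfies all CIs except possibly the at-least CIs for transitive roles. No non-Boolean query of $Q^\circ$ holds in $P^\sharp$ at its answer tuple.
- **(W2)** $\mathfrak S$ serves the ports of $P$ and has a star of each colour occurring in $P$.
- **(W3)** $\mathfrak S$ is closed and balanced for $P$.
- **(W4)** For each colour $c$ of a star in $\mathfrak S$ and each transitive role $T$, there is a consistent $T$-tile with root colour $c$, no virtual elements, and at most $2+(3b)^\ell$ elements. All its colours are colours of stars in $\mathfrak S$. It satisfies the CIs for $T$ and the at-most CIs for $T^-$.

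*A finite model yields a witness.* Colour it by profiles. Let $P$ be its restriction to the individuals, with ports for the missing non-transitive essential ends. Let $\mathfrak S$ consist of all $\mathrm{star}(d)$, without their transitive ports. Lemma 11 gives balance, and the tiles $\mathrm{tile}(d,T)$ give (W4).

*A witness yields a finite model.* Fix one tile for each pair $(c,T)$ in (W4). Apply Lemma 12 with $n$ large enough that the non-root elements of all these tiles can be identified with pairwise distinct star copies of the same colours. Each such tile becomes the home of its non-root elements.

For every element $v$ and every transitive $T$ such that $v$ does not have a $T$-tile as its home, make $v$ a root of the $T$-tile for its colour. That is, give $v$ the edges of that tile's root. A tile with many roots is still transitive, and it is consistent because it maps to the original tile.

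Take as pieces the copies of $P$, the tiles with all their roots, and the new edges. Let $\mathcal G$ be an unwinding, with one copy of $P$ carrying the individuals. Then $\mathcal G$ satisfies all CIs, so $\mathcal G^+$ is a finite model of $\mathcal K$.

The proof of Lemma 10 applies to $\mathcal G$. It uses only transitivity within pieces, uniqueness of homes, condition (M), and the direction of edges at roots. So it suffices to show that no query of $Q^\circ$ holds in $\mathcal G$.

We claim that every connected unary CQ with at most $m$ variables that holds at $v$ in $\mathcal G$ belongs to the colour of $v$. We use induction on the number of pieces whose edges the match uses. If there are none, the claim is the consistency of single elements.

Otherwise, let $H$ be a used piece that contains $v$, and remove its edges from the image of the match. The girth exceeds $2m$, so each remaining component contains exactly one element of $H$. By induction, the component, read as a unary CQ, belongs to the colour of that element. Hence the image maps into $H^\sharp$, fixing the elements of $H$. The claim follows from the consistency of $H$.

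By the definition of colours, the claim excludes the Boolean queries in $Q^\circ$. For a non-Boolean query, take $H$ to be the copy of $P$ with the individuals. The same argument turns a match in $\mathcal G$ into one in $P^\sharp$, contradicting (W1).

*Finding a witness.* There are doubly exponentially many colours, cores, stars, and tiles, and consistency can be tested in exponential time. For each $P$ satisfying (W1), start with all stars. Repeatedly delete a star if one of the following applies with respect to the remaining stars:

- it has a port that is not served;
- it lacks a tile required by (W4);
- no non-negative solution of the balance inequality gives it positive weight.

No star of a witness with core $P$ is ever deleted. When the process stops with a non-empty set, averaging solutions gives positive weights to all remaining stars, so (W3) and (W4) hold. It remains to test (W2), which is preserved under adding stars. All of this takes doubly exponential time. ∎

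## 8 Conclusions

The coNExpTime bounds for $\mathcal S$ hold over finite models, and they survive number restrictions on all roles. For rooted queries they also survive inverse roles. For $\mathcal S$, $\mathcal{SQ}$, $\mathcal{SQ}^+$, $\mathcal{SI}$, and $\mathcal{SIQ}$, each of the three query classes considered has the same complexity under finite and unrestricted semantics.

The two extensions cannot be merged. Counting over transitive roles together with inverses makes satisfiability undecidable (Kazakov et al. 2007). If transitive roles are counted only forwards, even instance queries are 2ExpTime-hard (Gogacz et al. 2019).

For role hierarchies and nominals we have given only lower bounds. In particular, we do not settle finite entailment in $\mathcal{SHIQ}$, where a counted role may lie below a transitive one and the proof of Lemma 10 no longer applies.
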